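\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\I}{\mathbf I}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[A short derivation of Marshall's model]{A short derivation of Marshall's model in the Calogero--Ruijsenaars family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marshall obtained an integrable deformation of the three-parameter hyperbolic $BC_n$ Sutherland model by reducing the Heisenberg double of $SU(n,n)$. We give a short proof of his result. The constraints are solved by comparing two matrix blocks. The reduced symplectic form is found from a single contraction and the fact that it vanishes on real matrices. Liouville integrability is obtained for all values of the couplings.
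\end{abstract}

\maketitle

\section{Introduction}

Let $a,b,c$ be positive numbers. The subject of this article is the Hamiltonian
\begin{equation}\label{H}
\begin{aligned}
H={}&a^2\sum_{j=1}^ne^{-2q_j}\\
&-\sum_{j=1}^n\cos p_j\,\bigl[(1+e^{-2q_j})(1+b^2e^{-2q_j})\bigr]^{1/2}
\prod_{k\ne j}\Bigl[1-\frac{c^2}{4\sinh^2(q_j-q_k)}\Bigr]^{1/2}.
\end{aligned}
\end{equation}
Its phase space is $P=Q\times(\RR/2\pi\mathbb Z)^n$, where
\[
Q=\{q\in\RR^n\mid q_j-q_{j+1}>s\ \text{ for } 1\le j<n\},\qquad 2\sinh s=c .
\]
Marshall \cite{M} derived $H$, and a commuting family containing it, by Poisson Lie reduction. We shall prove his result without the long calculation on which it has rested.

\subsection{Some background}

The reduction approach to Calogero type systems goes back to Kazhdan, Kostant and Sternberg \cite{KKS}, abbreviated below to KKS. Feh\'er and Pusztai \cite{FP} applied it to $T^*SU(n,n)$ and obtained the hyperbolic $BC_n$ Sutherland model with three independent couplings. In \cite{M} the cotangent bundle is replaced by the Heisenberg double \cite{STS}. The bulk of that paper is the proof that $(q,p)$ are Darboux coordinates. The solution of the constraints is substituted into the Alekseev--Malkin two-form, and the outcome is simplified by means of a gauge invariance lemma and a series of resolvent identities.

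Feh\'er and G\"orbe treated the analogous reduction for $SU(2n)$ in \cite{FG1}, and completed the global picture for $SU(n,n)$ in \cite{FG2}. They noticed that the last step in solving the constraints is an equation already analysed by Feh\'er and Klim\v c\'\i k \cite{FK}, and that $P$ is only a dense open part of the full reduced space. For the Darboux form both papers rely on the calculation in \cite{M}. They also identified the Hamiltonian as a singular limit of one of van Diejen's. Such limits \cite{vD}, whose quantum versions have recently been studied with double affine Hecke algebras \cite{V}, offer another route to integrability, but not to the reduction theorem.

The argument closest to ours is that of Feh\'er and Marshall \cite{FM}, for the dual system in the $SU(2n)$ case. They read off the brackets between positions and angles from explicit flows. They then show that the angles commute, using the Jacobi identity, complex conjugation, and the gauge-corrected vector field of a further Hamiltonian. The use of flows and of reality in this context is therefore theirs. The principle that a Lagrangian section for a Hamiltonian torus action supplies canonical angles is classical; see \cite{D}.

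\subsection{Brief summary of the proof}

The result is stated as Theorem \ref{main}. A point of the double has two factorisations, $g=k_Lb_R=b_Lk_R$. Our main observation is that the constraints put $k_L$ and $k_R$ in Cartan form simultaneously, with radial parts related by $y\sinh\Delta'=x\sinh\Delta$. This is seen by comparing the lower left blocks of $g$, and those of $g^{-1}$ then give the KKS condition.

The Cartan form of $k_R$ is exactly what is needed for the symplectic structure. Changing an angle $p_j$ multiplies $g$ on the right by a triangular matrix, and the momentum map for such multiplications is $k_R$. It follows at once that the generator of $\partial/\partial p_j$ is $2\log\sinh\Delta'_j=2q_j+\mathrm{const}$. It remains to exclude terms $dq_j\wedge dq_k$. They are absent because at $p=0$ all matrices are real, while the symplectic form is the imaginary part of a trace. Thus the two-form is never expanded, and no derivative of the solution of the KKS condition with respect to $q$ is ever calculated.

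The only input from Poisson Lie theory is that the Alekseev--Malkin form is symplectic. Otherwise we use textbook facts, such as the Cartan decomposition and the interlacing of eigenvalues under a rank one perturbation. The reduction itself only produces couplings with $a^2\ge b$; the others are reached by a polynomiality argument.

\section{The Heisenberg double of $SU(n,n)$}

Matrices of size $2n$ are written in $n\times n$ blocks $g_{11},g_{12},g_{21},g_{22}$. We put $J=\diag(\I,-\I)$ and
\[
G=SL(2n,\CC),\qquad K=SU(n,n)=\{k\in G\mid k^\dagger Jk=J\}.
\]
The block diagonal subgroup of $K$ is $K_+=S(U(n)\times U(n))$. The group of upper triangular elements of $G$ with positive diagonal is $B$, and $N\subset B$ is the normal subgroup whose diagonal blocks both equal $\I$. The Lie algebras of $K,K_+,B,N$ are $\fk,\fk_+,\fb,\fn$. We write $\TT$ for the diagonal torus of $U(n)$.

Both $\fk$ and $\fb$ are isotropic for the invariant form $\langle X,Y\rangle=\im\tr XY$, which puts them in duality. The annihilator of $\fn$ in $\fk$ is $\fk_+$.

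The unreduced phase space is the open set $M=KB\cap BK\subset G$. Its points factorise uniquely and smoothly as
\[
g=k_Lb_R=b_Lk_R,\qquad k_L,k_R\in K,\quad b_L,b_R\in B .
\]
Introduce the one-forms
\[
\beta_L=db_L\,b_L^{-1},\quad \kappa_L=dk_L\,k_L^{-1},\quad
\beta_R=b_R^{-1}db_R,\quad \kappa_R=k_R^{-1}dk_R .
\]
By Alekseev and Malkin \cite{AM}, the two-form
\begin{equation}\label{AM}
\Omega=\langle\beta_L\overset{\wedge}{,}\kappa_L\rangle+\langle\beta_R\overset{\wedge}{,}\kappa_R\rangle
\end{equation}
is closed and non-degenerate on $M$; it is the symplectic structure of the Heisenberg double. Our convention is $\langle\beta\overset{\wedge}{,}\kappa\rangle(X,Y)=\langle\beta(X),\kappa(Y)\rangle-\langle\beta(Y),\kappa(X)\rangle$.

The following are the standard momentum map formulae of the double \cite{STS,Lu}. We include the proof.

\begin{lemma}\label{contr}
At any $g\in M$, for $A\in\fk$ and $Z\in\fb$,
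\[
\iota_{gA}\Omega=-2\langle A,\beta_R\rangle,\qquad
\iota_{Ag}\Omega=-2\langle A,\beta_L\rangle,\qquad
\iota_{gZ}\Omega=2\langle Z,\kappa_R\rangle .
\]
\end{lemma}

\begin{proof}
From $dg=\kappa_Lg+g\beta_R=\beta_Lg+g\kappa_R$ we get $\kappa_L-\beta_L=g(\kappa_R-\beta_R)g^{-1}$. Pair this identity with its value on a tangent vector $X$. By isotropy,
\[
\langle\beta_L(X),\kappa_L\rangle+\langle\kappa_L(X),\beta_L\rangle
=\langle\beta_R(X),\kappa_R\rangle+\langle\kappa_R(X),\beta_R\rangle .
\]
Together with \eqref{AM} this gives
\[
\tfrac12\iota_X\Omega=\langle\beta_L(X),\kappa_L\rangle-\langle\kappa_R(X),\beta_R\rangle
=\langle\beta_R(X),\kappa_R\rangle-\langle\kappa_L(X),\beta_L\rangle .
\]
For $X=gA$ we have $\beta_L(X)=0$ and $\kappa_R(X)=A$. For $X=Ag$ we have $\beta_R(X)=0$ and $\kappa_L(X)=A$. For $X=gZ$ we have $\kappa_L(X)=0$ and $\beta_R(X)=Z$.
\end{proof}

The free Hamiltonians are the real functions
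\[
\Phi_\nu(g)=-\frac1{2\nu}\tr R^\nu,\qquad R=Jg^\dagger Jg=Jb_R^\dagger Jb_R,\qquad \nu=1,2,\dots
\]
They are invariant under left and right multiplication by $K$.

\begin{proposition}\label{free}
Let $A_\nu$ be the traceless part of $iR^\nu$. The vector field $X_\nu=gA_\nu$ satisfies $\iota_{X_\nu}\Omega=2\,d\Phi_\nu$. Its flow is $g\mapsto g\exp(tA_\nu)$, and it preserves $b_L$, $b_R$ and every $\Phi_\mu$.
\end{proposition}

\begin{proof}
Both $R$ and $gRg^{-1}=gJg^\dagger J$ are fixed by $Y\mapsto JY^\dagger J$. Hence $A_\nu$ and $gA_\nu g^{-1}$ both lie in $\fk$, so $X_\nu$ preserves $b_L$ and $b_R$. It therefore preserves $R$, $A_\nu$ and $\Phi_\mu$. Finally $dR=R\beta_R+J\beta_R^\dagger JR$ and $\tr\beta_R=0$, so
\[
d\Phi_\nu=-\re\tr(R^\nu\beta_R)=-\langle A_\nu,\beta_R\rangle ,
\]
and Lemma \ref{contr} applies.
\end{proof}

\section{The reduced space}

\subsection{The constraints}

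Fix positive numbers $x,y,\alpha$ with $\alpha\ne1$, and let $\epsilon$ be the sign of $1-\alpha^2$. Fix an upper triangular $n\times n$ matrix $\sigma$ with positive diagonal such that
\[
\sigma\sigma^\dagger=\alpha^2\I+\epsilon\,\hat v\hat v^\dagger\quad\text{for some }\hat v\in\CC^n,\qquad \det\sigma=1 .
\]
Note that $\hat v\neq0$. The constraints of \cite{M} prescribe the block diagonal parts of $b_R$ and $b_L$ to be
\[
\mu_R=\diag(x\I,x^{-1}\I),\qquad \mu_L=\diag(y^{-1}\sigma,y\I).
\]
In other words, the constraint set is
\[
C=K\mu_RN\cap N\mu_LK .
\]
We write $\omega$ for the free block $(b_R)_{12}$. For $\tau\in\TT$, conjugation by $\diag(\tau,\I)$ preserves $K$, $B$, $\Omega$ and $\Phi_\nu$, and replaces $\hat v$ by $\tau\hat v$. So we may assume that $\hat v$ has non-negative entries. Then $\sigma$ is real, since it is uniquely determined by $\sigma\sigma^\dagger$.

The gauge group is the compact connected group
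\[
\cG=K_+(\sigma)\times K_+,\qquad K_+(\sigma)=\{\diag(u,u')\in K_+\mid u\hat v\in\CC\hat v\},
\]
acting by $g\mapsto hgh'^{-1}$. It preserves $C$. Indeed $K_+$ normalises $N$ and commutes with $\mu_R$, and $\mu_L^{-1}h\mu_L\in K_+$ for $h\in K_+(\sigma)$ because $u$ commutes with $\sigma\sigma^\dagger$. For $g\in C$ and any $h,h'\in K_+$, the factors of $hgh'^{-1}$ in $KB$ are
\begin{equation}\label{transform}
hk_Lh'^{-1}\quad\text{and}\quad h'b_Rh'^{-1}.
\end{equation}

Let $C^\times$ be the part of $C$ where $(k_L)_{21}$ is invertible. We write the singular values of this block as $e^{q_1}\ge\dots\ge e^{q_n}$; they are gauge invariant. They will turn out to be distinct, so $C^\times$ is the locus considered in \cite{M}, where $k_L$ is regular. Put
\begin{equation}\label{param}
a^2=\tfrac12(x^{-2}+y^2),\qquad b=y/x,\qquad c=|\alpha-\alpha^{-1}|,
\end{equation}
so that $s=|\log\alpha|$. Let $C^\circ$ be the open subset of $C^\times$ where $q\in Q$.

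\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item[(i)] $C^\circ$ is a submanifold of $M$ and is dense in $C^\times$. The quotient $C^\circ/\cG$ is diffeomorphic to $P$, and $\Omega|_{C^\circ}$ is the pull-back of $2\sum_jdp_j\wedge dq_j$.
\item[(ii)] The $\Phi_\nu$ descend to Poisson commuting functions on $P$, and $\Phi_1$ descends to $H$ with the couplings \eqref{param}.
\item[(iii)] For all positive $a,b,c$, the function $H$ is one of $n$ Poisson commuting functions on $P$ which are independent on a dense open set.
\item[(iv)] In the positions $\Delta_j$ given by $\sinh^2\Delta_j=e^{2q_j}$, the system is invariant under the Weyl group of $BC_n$. Its cotangent bundle limit is the three-parameter hyperbolic $BC_n$ Sutherland model \eqref{suth}.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} This is the result of \cite{M}, together with the density and independence statements recorded in \cite{FG2}. The flows are not claimed to be complete on $P$; for the completion see \cite{FG2}.

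\subsection{Solving the constraints}

For a real diagonal matrix $\Delta$ write $\Sigma=\sinh\Delta$ and $\Gamma=\cosh\Delta$, and similarly with primes. For $\rho,T\in U(n)$ put
\begin{equation}\label{cartan}
k(\rho,\Delta,T)=
\begin{pmatrix}\rho&0\\0&\I\end{pmatrix}
\begin{pmatrix}\Gamma&\Sigma\\ \Sigma&\Gamma\end{pmatrix}
\begin{pmatrix}\I&0\\0&T\end{pmatrix}
=\begin{pmatrix}\rho\Gamma&\rho\Sigma T\\ \Sigma&\Gamma T\end{pmatrix}.
\end{equation}
Every $k\in U(n,n)$ with $k_{21}=\Sigma$ has this form, with unique $\rho$ and $T$. This follows from the relations $k_{11}^\dagger k_{11}=\Gamma^2=k_{22}k_{22}^\dagger$ and $k_{11}^\dagger k_{12}=\Sigma k_{22}$.

The Cartan decomposition says that every element of $K$ lies in $K_+k(\I,\Delta,\I)K_+$ for some $\Delta_1\ge\dots\ge\Delta_n\ge0$. Every $u'\in U(n)$ is the lower block of an element of $K_+(\sigma)$, as we may take $u$ scalar. So by \eqref{transform} each gauge orbit in $C^\times$ contains a point with
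\begin{equation}\label{gauge}
k_L=k(\rho,\Delta,\I),\qquad \rho\in SU(n),\qquad \Sigma=\diag(e^{q_1},\dots,e^{q_n}).
\end{equation}

\begin{proposition}\label{solve}
Fix $k_L$ as in \eqref{gauge}, and define $\Delta'$ by $y\Sigma'=x\Sigma$. The points of $C$ with this $k_L$ correspond bijectively to the solutions $T\in U(n)$ of
\begin{equation}\label{KKS}
T^\dagger\Sigma^2T=\alpha^2\Sigma^2+\epsilon\,vv^\dagger ,
\end{equation}
where $v=\Sigma\rho^\dagger\hat v$. At the point corresponding to $T$,
\begin{gather}
k_R=k(\rho',\Delta',T)\quad\text{with}\quad\rho'=\sigma^\dagger\rho\,\Sigma T^{-1}\Sigma^{-1},\label{kR}\\
\omega=x(\coth\Delta')\,T-x^{-1}\coth\Delta .\label{omega}
\end{gather}
\end{proposition}

\begin{proof}
The blocks $g_{21}$ and $(g^{-1})_{21}$ are unchanged when $g$ is multiplied on either side by $N$. If $g_{21}$ is invertible, block Gauss elimination writes $g$ uniquely as
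\[
g=n_1\begin{pmatrix}0&S\\ g_{21}&0\end{pmatrix}n_2,\qquad n_1,n_2\in N,
\]
and then $S^{-1}=(g^{-1})_{21}$. Hence, for $k_R\in K$, the sets $k_L\mu_RN$ and $N\mu_Lk_R$ meet if and only if these two blocks agree for $k_L\mu_R$ and $\mu_Lk_R$, and then they meet in one point. Since $(k^{-1})_{21}=-k_{12}^\dagger$ on $K$, the two conditions are
\[
y\,(k_R)_{21}=x\,(k_L)_{21},\qquad y\,(k_R)_{12}=x\,\sigma^\dagger(k_L)_{12}.
\]
The first says that $k_R=k(\rho',\Delta',T)$ with $\rho',T$ unitary. The second then reads $\rho'\Sigma T=\sigma^\dagger\rho\Sigma$, which is the formula for $\rho'$ in \eqref{kR}. The matrix given by that formula is unitary exactly when \eqref{KKS} holds, and $\det k_R=\det\rho'\det T=1$ is automatic. Lastly, the two expressions for $g_{22}$ give $\Sigma\omega+x^{-1}\Gamma=y\Gamma'T$, which is \eqref{omega}.
\end{proof}

\section{The KKS condition}

Equation \eqref{KKS} is solved by comparing characteristic polynomials, as in \cite{FK,M}. Put $\lambda_j=e^{2q_j}$. For $q$ in the closure $\overline Q$, define vectors $v(q)$ and $w(q)$ with non-negative entries by
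\[
v_j(q)^2=|1-\alpha^2|\,\lambda_j\prod_{k\ne j}\frac{\lambda_j-\alpha^{-2}\lambda_k}{\lambda_j-\lambda_k},\qquad
w_j(q)^2=|1-\alpha^2|\,\lambda_j\prod_{k\ne j}\frac{\lambda_j-\alpha^{2}\lambda_k}{\lambda_j-\lambda_k}.
\]
Every factor is non-negative on $\overline Q$ and positive on $Q$.

\begin{lemma}\label{rankone}
Let $q_1\ge\dots\ge q_n$. If $T\in U(n)$ and $v\in\CC^n$ satisfy \eqref{KKS}, then $q\in\overline Q$ and $|v_j|=v_j(q)$, and $T$ is determined by $q$ and $v$ up to left multiplication by $\TT$. For $q\in Q$ and $v=v(q)$ there is a real solution $T_0(q)$, analytic in $q$, which has no zero entry and satisfies
\begin{equation}\label{Tjj}
(T_0)_{jj}=\prod_{k\ne j}\Bigl[1-\frac{c^2\lambda_j\lambda_k}{(\lambda_j-\lambda_k)^2}\Bigr]^{1/2}
=\prod_{k\ne j}\Bigl[1-\frac{c^2}{4\sinh^2(q_j-q_k)}\Bigr]^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The eigenvalues $\lambda_j$ of $\alpha^2\Sigma^2+\epsilon vv^\dagger$ interlace the $\alpha^2\lambda_j$. This gives $\lambda_{j+1}\le\alpha^2\lambda_j$ if $\epsilon=1$, and $\alpha^2\lambda_{j+1}\le\lambda_j$ if $\epsilon=-1$. In both cases $q\in\overline Q$. In particular the $\lambda_j$ are distinct, which proves the uniqueness statement for $T$. Equality of the characteristic polynomials in \eqref{KKS} is equivalent to
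\begin{equation}\label{char}
\prod_k\frac{z-\lambda_k}{z-\alpha^2\lambda_k}=1-\epsilon\sum_j\frac{|v_j|^2}{z-\alpha^2\lambda_j},
\end{equation}
and by partial fractions this is equivalent to $|v_j|=v_j(q)$ for all $j$.

Now let $q\in Q$ and $v=v(q)$. By \eqref{char}, the real symmetric matrix on the right of \eqref{KKS} has eigenvalues $\lambda_j$, so there is a solution $T_0\in O(n)$. With $w=T_0v$, the equation can be written in the two forms
\[
\alpha^2T_0\Sigma^2T_0^\dagger=\Sigma^2-\epsilon\,ww^\dagger,\qquad
\Sigma^2T_0-\alpha^2T_0\Sigma^2=\epsilon\,wv^\dagger .
\]
The first gives \eqref{char} with $\lambda_k$ and $\alpha^2\lambda_k$ exchanged and $(\epsilon,v)$ replaced by $(-\epsilon,w)$, whence $|w_j|=w_j(q)$. Change the signs of rows of $T_0$ so that $w=w(q)$. The second form then gives
\[
(T_0)_{jk}=\frac{\epsilon\,w_j(q)\,v_k(q)}{\lambda_j-\alpha^2\lambda_k}.
\]
For $j=k$ this is \eqref{Tjj}, because $(\lambda_j-\alpha^2\lambda_k)(\lambda_j-\alpha^{-2}\lambda_k)=(\lambda_j-\lambda_k)^2-c^2\lambda_j\lambda_k$.
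\end{proof}

For $q\in\overline Q$ let $\tilde v=\Sigma^{-1}v(q)$. At $z=0$, \eqref{char} reads $\alpha^{-2n}=1+\epsilon\alpha^{-2}|\tilde v|^2$. The condition $\det\sigma=1$ is the same equation for $\hat v$, so $|\tilde v|=|\hat v|$. Both vectors have non-negative entries, so $\tilde v+\hat v\ne0$. Let $\rho(q)\in SO(n)$ be the reflection along $\tilde v+\hat v$ followed by the reflection along $\hat v$. It is continuous on $\overline Q$, smooth on $Q$, and $\rho(q)\tilde v=\hat v$.

Proposition \ref{solve} now defines a smooth map $\gamma:P\to C^\circ$, by the choice
\[
\rho=\rho(q),\qquad T=e^{ip}\,T_0(q),\qquad p=\diag(p_1,\dots,p_n).
\]

\begin{proposition}\label{slice}
Every gauge orbit in $C^\circ$ meets $\gamma(P)$, and $C^\circ$ is dense in $C^\times$. If $h\gamma(q,p)h'^{-1}=\gamma(q',p')$ with $h,h'\in K_+$, then $(q,p)=(q',p')$ and $h=h'$ is scalar.
\end{proposition}

\begin{proof}
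Take a point of $C^\times$ in the gauge \eqref{gauge}. By Lemma \ref{rankone}, $q\in\overline Q$ and there is $\tau\in\TT$ with $\det\tau=1$ and $\tau v\in\CC v(q)$. Then $u=\rho(q)\tau\rho^{-1}\in SU(n)$ preserves $\CC\hat v$. The gauge transformation $(\diag(u,\tau),\diag(\tau,\tau))$ preserves the form \eqref{gauge} and replaces $\rho$ by $\rho(q)$, hence $v$ by $v(q)$. If $q\in Q$, the resulting point is some $\gamma(q,p)$, by Lemma \ref{rankone}. Otherwise choose $q^{(m)}\to q$ in $Q$ such that $T_0(q^{(m)})$ converges in $O(n)$. The limit solves \eqref{KKS} with $v=v(q)$, so by Lemma \ref{rankone} and \eqref{omega} our point is $\lim\gamma(q^{(m)},p)$ for some $p$.

In the last assertion $q=q'$, by invariance of singular values. Write $h=\diag(u,\tau)$ and $h'=\diag(\tau_1,\tau_2)$. By \eqref{transform}, the lower blocks of $k_L$ give $\tau\Sigma=\Sigma\tau_1$ and $\tau\Gamma=\Gamma\tau_2$. Thus $\tau\Sigma^2\tau^\dagger=\Sigma^2$, so $\tau$ is diagonal and $\tau_1=\tau_2=\tau$. Now \eqref{omega} gives $e^{ip'}T_0=\tau e^{ip}T_0\tau^{-1}$. As $T_0$ has no zero entry, the diagonal entries show that $p=p'$, and the others that $\tau$ is scalar. So $h'$ is scalar, and $h=h'$.
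\end{proof}

\section{The symplectic structure on the reduced space}

\begin{proposition}\label{darboux}
$\gamma^*\Omega=2\sum_jdp_j\wedge dq_j$.
\end{proposition}

\begin{proof}
Let $E_j$ be the $j$th diagonal matrix unit. Varying $p_j$ leaves $k_L$ fixed, so by \eqref{omega}
\[
\frac{\partial\gamma}{\partial p_j}=\gamma Z,\qquad
Z=b_R^{-1}\frac{\partial b_R}{\partial p_j}=\begin{pmatrix}0&i\coth\Delta'_j\,E_jT\\0&0\end{pmatrix}.
\]
By \eqref{cartan} and \eqref{kR},
\[
(\kappa_R)_{21}=T^{-1}(d\Delta'-\Sigma'\theta\,\Gamma'),\qquad \theta=\rho'^{-1}d\rho' .
\]
Since $\rho'$ is unitary, $\theta_{jj}$ is imaginary. Lemma \ref{contr} therefore gives
\[
\iota_{\partial/\partial p_j}\gamma^*\Omega
=2\coth\Delta'_j\,\re\bigl(d\Delta'_j-\Sigma'_j\Gamma'_j\theta_{jj}\bigr)
=2\,d\log\sinh\Delta'_j=2\,dq_j .
\]
So the closed form $\gamma^*\Omega-2\sum dp_j\wedge dq_j$ is annihilated by every $\partial/\partial p_j$. By Cartan's formula it is also independent of $p$, and hence it is determined by its restriction to the submanifold $p=0$. There $\sigma$, $\rho$ and $T$ are real. Thus $k_L$, $b_R$, $k_R$ and $b_L=k_Lb_Rk_R^{-1}$ are real, and \eqref{AM}, being the imaginary part of a trace, restricts to zero. So does $\sum dp_j\wedge dq_j$.
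\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
What remains is the usual argument of Hamiltonian reduction. The set $C$ is a fibre of the map $g\mapsto(b_LN,b_RN)$, whose differential is $(\beta_L,\beta_R)$ modulo $\fn$. Suppose this is not surjective at some $g\in C^\circ$. Then $\langle A,\beta_L\rangle+\langle A',\beta_R\rangle=0$ for some $A,A'\in\fk_+$, not both zero. Lemma \ref{contr} gives $Ag+gA'=0$. This is impossible, since the stabiliser of $g$ in $K_+\times K_+$ is finite by Proposition \ref{slice}. So $C^\circ$ is a submanifold.

On $C^\circ$ the forms $\beta_L,\beta_R$ take values in $\fn$, so by Lemma \ref{contr} the gauge directions lie in the kernel of $\Omega|_{C^\circ}$. The compact connected group $\cG$ acts freely modulo the scalar pairs $h=h'$. Hence $C^\circ/\cG$ is a manifold and the closed form $\Omega|_{C^\circ}$ descends to it. The map $P\to C^\circ/\cG$ induced by $\gamma$ is bijective by Proposition \ref{slice} and is an immersion by Proposition \ref{darboux}. It is therefore a diffeomorphism. Density was shown in Proposition \ref{slice}.
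\end{proof}

\section{Commuting Hamiltonians}

For arbitrary positive $a,b,c$, choose $\alpha$ with $|\alpha-\alpha^{-1}|=c$. Define on $P$ the Hermitian matrix
\[
L=a^2\Sigma^{-2}-\tfrac12\bigl(F'TF+FT^\dagger F'\bigr),
\]
where $T=e^{ip}T_0(q)$, $F=(\I+\Sigma^{-2})^{1/2}$ and $F'=(\I+b^2\Sigma^{-2})^{1/2}$. By \eqref{Tjj},
\[
\tr L=H .
\]
When the couplings are given by \eqref{param}, we have $F=\coth\Delta$ and $F'=\coth\Delta'$, and \eqref{omega} yields
\begin{equation}\label{lax}
\omega\omega^\dagger=(x^2+x^{-2})\I+2L .
\end{equation}
The isospectral matrix $\omega^\dagger\omega$ is the Lax matrix of \cite{FG2}. The advantage of the order in \eqref{lax} is that $x$ and $y$ enter $L$ only through $a^2$ and $b^2$.

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
By Proposition \ref{free}, $X_\nu$ is tangent to $C^\circ$ and annihilates every $\Phi_\mu$. By part (i) it projects to the Hamiltonian vector field of the reduction of $2\Phi_\nu$. So the reduced functions commute.

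The singular value decomposition of $\omega$ splits $R=Jb_R^\dagger Jb_R$ into $2\times2$ blocks, one for each singular value $\omega_j$. Each has determinant $1$ and trace $x^2+x^{-2}-\omega_j^2$. By \eqref{lax} these traces are the eigenvalues of $-2L$. Hence
\[
\Phi_\nu\circ\gamma=-\nu^{-1}\tr\mathcal T_\nu(-L),
\]
where $\mathcal T_\nu$ is the Chebyshev polynomial of degree $\nu$, given by $\mathcal T_\nu(\cos\phi)=\cos\nu\phi$. In particular $\Phi_1\circ\gamma=\tr L=H$, which proves (ii).

It also follows that $\{\tr L^\mu,\tr L^\nu\}=0$ whenever the couplings have the form \eqref{param}. For fixed $b$, $\alpha$ and $(q,p)$, this bracket is a polynomial in $a^2$. It vanishes at the infinitely many values $\frac12(x^{-2}+b^2x^2)$, $x>0$, so it vanishes for every $a$.

For independence, let $q_n$ and all the gaps $q_j-q_{j+1}$ tend to $+\infty$. Then $F,F'\to\I$, and the orthogonal matrix $T_0$ tends to $\I$ by \eqref{Tjj}. So $L\to-\diag(\cos p_j)$, together with its $p$-derivatives, and
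\[
\frac{\partial\tr L^\nu}{\partial p_j}\longrightarrow\nu(-\cos p_j)^{\nu-1}\sin p_j,\qquad \nu,j=1,\dots,n .
\]
By Vandermonde, the limit matrix is invertible for $0<p_1<\dots<p_n<\pi$. As $P$ is connected and $L$ is analytic, $\tr L,\dots,\tr L^n$ are independent on a dense open set.
\end{proof}

\subsection{Weyl symmetry and linearisation}

We finish with part (iv). By \eqref{Tjj}, the positions enter $H$ only through $\lambda_j=\sinh^2\Delta_j$. The same holds for the symplectic form $\sum dp_j\wedge d\log\lambda_j$. These formulae extend the system to the images of its domain in all the Weyl chambers. They are unchanged by each sign change $\Delta_j\mapsto-\Delta_j$ and by permutations of the pairs $(\Delta_j,p_j)$. This is the $BC_n$ symmetry.

The cotangent bundle limit is the limit $t\to0$ after the substitution
\[
x=e^{t\xi},\qquad y=e^{t\eta},\qquad \alpha=e^{t\zeta},\qquad p_j=t\,\hat p_j\tanh\Delta_j ,
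\]
with $\hat p$ and $\Delta_1>\dots>\Delta_n>0$ fixed. The symplectic form becomes $2t\sum d\hat p_j\wedge d\Delta_j$, so $(\Delta,\hat p)$ are canonical after rescaling. Completing the square in \eqref{H} gives
\[
H+n=\tfrac12\sum_j\Bigl[(xF'_j-x^{-1}F_j)^2-(x-x^{-1})^2\Bigr]
+\sum_jF_jF'_j\bigl(1-(T_0)_{jj}\cos p_j\bigr).
\]
Each term is $O(t^2)$, since $x-x^{-1}=2t\xi+O(t^3)$ and
\begin{align*}
xF'_j-x^{-1}F_j&=2t\Bigl(\xi\coth\Delta_j+\frac{\eta-\xi}{\sinh2\Delta_j}\Bigr)+O(t^2),\\
F_jF'_j\bigl(1-(T_0)_{jj}\cos p_j\bigr)&=t^2\Bigl(\tfrac12\hat p_j^2+2\zeta^2\sum_{k\ne j}\frac{(1+\lambda_j)\lambda_k}{(\lambda_j-\lambda_k)^2}\Bigr)+O(t^3).
\end{align*}
The numbers $S_\pm=\sinh(\Delta_j\pm\Delta_k)$ satisfy
\[
S_+S_-=\lambda_j-\lambda_k,\qquad S_+^2+S_-^2=2(1+\lambda_j)\lambda_k+2(1+\lambda_k)\lambda_j .
\]
Therefore
\begin{equation}\label{suth}
\begin{aligned}
\lim_{t\to0}\frac{H+n}{t^2}={}&\frac12\sum_j\hat p_j^2
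+\sum_j\Bigl[\frac{2\xi\eta}{\sinh^2\Delta_j}+\frac{2(\eta-\xi)^2}{\sinh^22\Delta_j}\Bigr]\\
&+\sum_{j<k}\Bigl[\frac{\zeta^2}{\sinh^2(\Delta_j-\Delta_k)}+\frac{\zeta^2}{\sinh^2(\Delta_j+\Delta_k)}\Bigr].
\end{aligned}
\end{equation}
This is the hyperbolic $BC_n$ Sutherland Hamiltonian with three independent couplings, and the proof of Theorem \ref{main} is complete. \qed

\begin{thebibliography}{99}

\bibitem{AM} A.Yu. Alekseev and A.Z. Malkin, \emph{Symplectic structures associated to Lie--Poisson groups}, Commun. Math. Phys. \textbf{162} (1994), 147--173.

\bibitem{vD} J.F. van Diejen, \emph{Difference Calogero--Moser systems and finite Toda chains}, J. Math. Phys. \textbf{36} (1995), 1299--1323.

\bibitem{D} J.J. Duistermaat, \emph{On global action-angle coordinates}, Comm. Pure Appl. Math. \textbf{33} (1980), 687--706.

\bibitem{FG1} L. Feh\'er and T.F. G\"orbe, \emph{On a Poisson--Lie deformation of the $BC_n$ Sutherland system}, Nucl. Phys. B \textbf{901} (2015), 85--114; arXiv:1508.04991.

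\bibitem{FG2} L. Feh\'er and T.F. G\"orbe, \emph{The full phase space of a model in the Calogero--Ruijsenaars family}, J. Geom. Phys. \textbf{115} (2017), 139--149; arXiv:1603.02877.

\bibitem{FK} L. Feh\'er and C. Klim\v c\'\i k, \emph{Poisson--Lie interpretation of trigonometric Ruijsenaars duality}, Commun. Math. Phys. \textbf{301} (2011), 55--104; arXiv:0906.4198.

\bibitem{FM} L. Feh\'er and I. Marshall, \emph{The action-angle dual of an integrable Hamiltonian system of Ruijsenaars--Schneider--van Diejen type}, J. Phys. A \textbf{50} (2017), 314004; arXiv:1702.06514.

\bibitem{FP} L. Feh\'er and B.G. Pusztai, \emph{A class of Calogero type reductions of free motion on a simple Lie group}, Lett. Math. Phys. \textbf{79} (2007), 263--277.

\bibitem{KKS} D. Kazhdan, B. Kostant and S. Sternberg, \emph{Hamiltonian group actions and dynamical systems of Calogero type}, Comm. Pure Appl. Math. \textbf{31} (1978), 481--507.

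\bibitem{Lu} J.-H. Lu, \emph{Momentum mappings and reduction of Poisson actions}, in: Symplectic Geometry, Groupoids, and Integrable Systems, Springer, 1991, 209--226.

\bibitem{M} I. Marshall, \emph{A new model in the Calogero--Ruijsenaars family}, Commun. Math. Phys. \textbf{338} (2015), 563--587; arXiv:1311.4641.

\bibitem{STS} M.A. Semenov-Tian-Shansky, \emph{Dressing transformations and Poisson group actions}, Publ. RIMS \textbf{21} (1985), 1237--1260.

\bibitem{V} M. Vrabec, \emph{New endomorphisms in the theory of DAHA and Van Diejen type systems in external fields}, with an appendix by L. Rybnikov, arXiv:2612.46541.

\end{thebibliography}

\end{document}
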